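\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{asm}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{A short proof of the complex absorbing potential method for many-body Stark resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kameoka proved that the eigenvalues of $P-i\ve x^2$, where $P$ is a many-body Stark Hamiltonian, converge with multiplicities to the resonances of $P$ as $\ve\to+0$. We give a simpler proof under the same assumptions. An absorbing potential adapted to the complex distortion reduces the main estimate to two pointwise inequalities and one integration by parts.
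\end{abstract}

\section{Introduction}
The purpose of this paper is to simplify the proof of Kameoka's theorem \cite{K3} on the resonances of the many-body Stark Hamiltonian
\[
P=\sum_j\Bigl(-\frac{\Delta_j}{2m_j}+q_jx_j^1\Bigr)+V(x),\qquad
V(x)=\sum_jV_j(x_j)+\sum_{j<k}V_{jk}(x_j-x_k),
\]
acting in $L^2=L^2(\RR^{dN})$. The integers $d,N\ge1$ are arbitrary and $1\le j,k\le N$. We write $x=(x_1,\dots,x_N)$ with $x_j=(x_j^1,x_j')\in\RR\times\RR^{d-1}$. The masses $m_j$ are positive and the charges are normalized by $\min_jq_j=1$. Our hypothesis on the potentials is that of \cite{K3}.

\begin{asm}\label{asm}
All $V_j$ and $V_{jk}$ belong to $\Cinf(\RR^d;\RR)$, and for some $R_0,\delta_0,c_0>0$ they have the following properties.

\noindent
(i) $V_j$ extends analytically to $\{y\in\CC^d\mid |\RE y|>R_0,\ |\IM y|<\delta_0\}$, where $\partial V_j$ tends to zero at infinity.

\noindent
(ii) $V_{jk}$ is bounded and extends analytically to $\{y\in\CC^d\mid |\IM y|<\min\{\delta_0,c_0|\RE y|\}\}$, where $\partial V_{jk}$ is bounded and tends to zero at infinity.
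\end{asm}

The statement of the theorem involves the following facts, all of which are reproved below. The operator $P$ is essentially self-adjoint on $\Cinf_c=\Cinf_c(\RR^{dN})$. For $\chi_1,\chi_2\in\Cinf_c\setminus\{0\}$, the function $\chi_1(z-P)^{-1}\chi_2$ continues meromorphically from $\IM z>0$ to $\IM z>-\delta_0$. The rank $m_z$ of its residue at $z$ does not depend on $\chi_1,\chi_2$, and the points with $m_z>0$ are the resonances of $P$. Finally, put
\[
P_\ve=P-i\ve x^2,\qquad x^2=\sum_jx_j^2 .
\]
For $\ve>0$ this operator has compact resolvent on the domain $D(-\Delta)\cap D(x^2)$.

\begin{thm}[Kameoka \cite{K3}]\label{thm}
Suppose that Assumption~\ref{asm} holds. As $\ve\to+0$, the eigenvalues of $P_\ve$ converge with multiplicities to the resonances of $P$ in $\{\IM z>-\delta_0\}$, in the following sense. Each $z$ in this half plane admits $\gamma_0>0$ such that, if $0<\gamma<\gamma_0$ and $0<\ve<\ve_0(z,\gamma)$, the eigenvalues of $P_\ve$ in the disc $|\zeta-z|\le\gamma$ have total algebraic multiplicity $m_z$.
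\end{thm}

Complex absorbing potentials come from computational chemistry \cite{RM}, \cite{SM}. Zworski \cite{Z} proved convergence for compactly supported potentials, and other classes were treated in \cite{KN}, \cite{X1}, \cite{X2}, \cite{X3}. The one-body Stark case is in \cite{K2}. For many-body Stark resonances defined by dilation, see \cite{HS}.

To our knowledge, the only earlier proof of Theorem~\ref{thm} is the one in \cite{K3}. From it we keep two ideas. One is to distort each particle outside a cone by a slowly varying gradient of a concave function; this originates in \cite{K1} and is a form of Hunziker's distortion \cite{Hu}. The other is to add an auxiliary potential $-iK$ and then remove it by Fredholm theory.

What is new is the choice of $K$. In \cite{K3} it has compact support, and the resulting operator is inverted by means of a many-body partition of unity, a pseudodifferential parametrix and iterated commutator estimates. Our $K$ fills the whole unbounded region in which no particle is fully distorted. Invertibility then follows from the sign of the imaginary part. Moreover $K$ is still relatively compact, uniformly in $\ve$, because the Stark potential is confining on its support.

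The rest of the argument also becomes shorter. Uniform compactness turns strong resolvent convergence into norm convergence of spectral projections, which replaces the gluing of resolvents and the Gohberg--Sigal theorem. This principle is familiar from Vock and Hunziker \cite{VH} and from the theory of collectively compact operators \cite{AP}; we prove the little that we need. Analyticity in the distortion parameter is needed only for $\ve>0$, where the Lax--Milgram lemma gives it, so semigroups and the one-body theory are not required. Apart from textbook analysis, we quote only Calder\'on's uniqueness theorem. Unique continuation serves to remove the cutoffs from $m_z$, just as in \cite{K1}, on which \cite{K3} relies for this step.

Section~2 constructs the distortion and compares the distorted operators with the original ones. Section~3 states the main estimate and derives Theorem~\ref{thm} from it. Section~4 contains the proof of that estimate.

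\section{Complex distortion}
Throughout the paper we fix $0<\delta_1<\delta<\delta_0$ and $\chi_1,\chi_2\in\Cinf_c\setminus\{0\}$. We write $\langle x\rangle=(1+x^2)^{1/2}$. The dot product is bilinear, and $c,C$ denote positive constants.

Choose $0<\eta<1/2$ with $(\delta+\eta)(1+2\eta)<\delta_0$, and let $\Theta=\{\theta\in\CC\mid|\theta|<\delta+\eta\}$. Let $\beta\in\Cinf(\RR)$ be nondecreasing, with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For $y=(y^1,y')\in\RR^d$ and a large parameter $\tau$, set
\[
s(y)=\eta\langle y'\rangle-y^1,\qquad
v(y)=(v^1(y),v'(y))=-\bigl(\beta(s)\nabla s\bigr)(y/\tau).
\]
This vector field has the following properties.
\begin{itemize}
\item[(a)] $0\le v^1\le1$, $|v'|\le\eta$, and $\partial^\alpha v=\mathcal O(\tau^{-|\alpha|})$ uniformly on $\RR^d$.
\item[(b)] $v(y)=0$ if $|y|\le\tau/3$, and $v^1(y)=1$ if $y^1\le\eta|y'|-2\tau$.
\item[(c)] The Jacobi matrix $Dv(y)=-\tau^{-1}\bigl(\beta'(s)\nabla s\otimes\nabla s+\beta(s)\nabla^2s\bigr)(y/\tau)$ is symmetric and nonpositive, since $s$ is convex.
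\end{itemize}
Put $x_\theta=(x_j+\theta v(x_j))_{j=1}^N$, $M_\theta=\partial x_\theta/\partial x$ and $J_\theta=\det M_\theta$. For large $\tau$ and real $\theta\in\Theta$, the map $x\mapsto x_\theta$ is a diffeomorphism and $U_\theta u(x)=J_\theta(x)^{1/2}u(x_\theta)$ is unitary. By the chain rule,
\[
U_\theta\nabla U_\theta^{-1}=M_\theta^{-1}(\nabla-g_\theta),\qquad g_\theta=\nabla J_\theta/(2J_\theta).
\]
Let $A_0$ be the block diagonal matrix with blocks $(2m_j)^{-1}I_d$. It commutes with the symmetric matrix $M_\theta$. Hence $P_{\ve,\theta}=U_\theta P_\ve U_\theta^{-1}$ is given by
\[
P_{\ve,\theta}=-\Div A_\theta\nabla+W_{\ve,\theta},\qquad A_\theta=A_0M_\theta^{-2},
\]
where
\begin{equation}\label{W}
\begin{split}
W_{\ve,\theta}&=\sum_jq_j\bigl(x_j^1+\theta v^1(x_j)\bigr)+V(x)-i\ve x_\theta^2+e_\theta,\\
e_\theta&=\Div(A_\theta g_\theta)+g_\theta\cdot A_\theta g_\theta+V(x_\theta)-V(x).
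\end{split}
\end{equation}

\begin{lemma}\label{coeff}
For large $\tau$, these formulas define $A_\theta(x)$ and $e_\theta(x)$ as analytic functions of $\theta\in\Theta$, and the matrix $\IM A_{-i\delta}$ is nonpositive. As $\tau\to\infty$, we have $A_\theta\to A_0$ and $e_\theta\to0$ uniformly on $\Theta\times\RR^{dN}$.
\end{lemma}

\begin{proof}
By (a), $M_\theta-I$ and its $x$-derivatives are $\mathcal O(\tau^{-1})$. This gives the analyticity and the limits of $A_\theta$ and of the terms containing $g_\theta$. By (c), each block of $M_{-i\delta}$ is diagonal in a real orthonormal basis, with entries $1+i\mu$, $\mu\ge0$. Since $\IM(1+i\mu)^{-2}\le0$, we get $\IM A_{-i\delta}\le0$.

Each term of $V(x_\theta)$ has the form $V_*(y+\theta w)$, where $(y,w)$ is either $(x_j,v(x_j))$ or $(x_j-x_k,v(x_j)-v(x_k))$. In both cases $|\theta w|<\delta_0$, and only $w\ne0$ needs attention. Then $|y|>\tau/3$ in the first case, and $0<|w|\le C|y|/\tau$ in the second. So for large $\tau$, the point $y+\theta w$ lies in the region of analyticity of $V_*$ for all $\theta\in\Theta$, and
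\[
|V_*(y+\theta w)-V_*(y)|\le|\theta w|\sup_{0\le t\le1}|\partial V_*(y+t\theta w)|.
\]
For $|y|\ge\tau^{1/2}$ the supremum tends to zero uniformly. The case $|y|<\tau^{1/2}$ occurs only for pair potentials. There the supremum is bounded and $|w|\le C\tau^{-1/2}$.
\end{proof}

Let $a=\min_j(2m_j)^{-1}$. We now fix $\tau$ so large that $\chi_1,\chi_2$ are supported in $\{|x|<\tau/3\}$ and
\begin{equation}\label{small}
\|A_\theta(x)-A_0\|\le a/2,\qquad |e_\theta(x)|\le(\delta-\delta_1)/2\qquad\text{on }\Theta\times\RR^{dN}.
\end{equation}
From here on $0\le\ve\le1$. Since $\partial V_j$ and $\partial V_{jk}$ vanish at infinity, $V(x)=o(|x|)$ as $|x|\to\infty$. Consequently
\begin{equation}\label{growth}
|W_{\ve,\theta}+i\ve x^2|\le C\langle x\rangle\qquad(\theta\in\Theta).
\end{equation}
We abbreviate $Q_\ve=P_{\ve,-i\delta}$ and $W_\ve=W_{\ve,-i\delta}$. As $q_j\ge1$ and $\RE x_{-i\delta}^2\ge-N\delta_0^2$,
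\begin{equation}\label{imW}
\IM W_\ve\le-\delta\sum_jv^1(x_j)+\frac{\delta-\delta_1}{2}+\ve N\delta_0^2 .
\end{equation}

Thus $P_\ve$ and $Q_\ve$ are both of the form $Q=-\Div A\nabla+W$, where $A$ is a smooth complex symmetric matrix, bounded with all its derivatives, $W\in L^\infty_{\rm loc}$, and
\[
\RE A\ge c,\qquad \IM A\le0,\qquad \RE W\ge-C\langle x\rangle,\qquad \IM W\le b
\]
for some $b\in\RR$. We call such a $Q$ \emph{admissible with bound $b$}. It is closed on the maximal domain $D(Q)=\{u\in L^2\mid Qu\in L^2\}$, and $D(Q)\subset H^2_{\rm loc}$ by local elliptic regularity. For $u\in D(Q)$ and real $\phi\in\Cinf_c$, integration by parts gives
\[
\int\phi^2\bar u\,Qu=\int\phi^2\,\nabla\bar u\cdot A\nabla u+2\int\phi\bar u\,\nabla\phi\cdot A\nabla u+\int\phi^2W|u|^2 .
\]
Taking real parts and absorbing the middle term by the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{energy}
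c\|\phi\nabla u\|^2+\int\phi^2(\RE W)|u|^2\le\|\phi u\|\,\|\phi Qu\|+C\|u\nabla\phi\|^2,
\end{equation}
with constants depending only on $A$.

\begin{prop}\label{basic}
Let $Q$ be admissible with bound $b$.

\noindent
{\rm(i)} $\Cinf_c$ is a core for $Q$, and $Q^*$ is the complex conjugate of $Q$, that is, $Q^*u=\overline{Q\bar u}$.

\noindent
{\rm(ii)} For $\IM z>b$, the resolvent exists and $\|(z-Q)^{-1}\|\le(\IM z-b)^{-1}$.

\noindent
{\rm(iii)} Let $Y$ be a function such that $Q+\ve Y$ is admissible with bound $b$ for $0\le\ve\le\ve_1$. Then $(z-Q-\ve Y)^{-1}$ and its adjoint are strongly continuous in $(\ve,z)\in[0,\ve_1]\times\{\IM z>b\}$.
\end{prop}

\begin{proof}
(i) Take $\phi_1\in\Cinf_c$ with $0\le\phi_1\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set $\phi_R(x)=\phi_1(x/R)$. For $u\in D(Q)$, the inequality \eqref{energy} with $\phi=\phi_{2R}$ shows that $\int_{|x|\le2R}|\nabla u|^2=\mathcal O(R)$ as $R\to\infty$. Therefore
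\[
[Q,\phi_R]u=-2\nabla\phi_R\cdot A\nabla u-\Div(A\nabla\phi_R)u=\mathcal O(R^{-1/2})\quad\text{in }L^2,
\]
and $\phi_Ru\to u$ in the graph norm. Mollifying $\phi_Ru\in H^2$, we see that $\Cinf_c$ is a core. The adjoint of $Q|_{\Cinf_c}$ is, by definition, the maximal operator with conjugate coefficients.

(ii) We have $\IM\int\bar u\,(z-Q)u\ge(\IM z-b)\|u\|^2$ on $\Cinf_c$, and hence on $D(Q)$. So $z-Q$ is injective with closed range. Its adjoint is its complex conjugate and is also injective. This proves (ii).

(iii) Let $G,G'$ be the resolvents at $(\ve,z)$ and $(\ve',z')$. By (i) and (ii), the vectors $f=(z-Q-\ve Y)u$ with $u\in\Cinf_c$ are dense. For these,
\[
G'f-Gf=G'\bigl(z-z'+(\ve'-\ve)Y\bigr)u\to0\qquad\text{as }(\ve',z')\to(\ve,z).
\]
The bound in (ii) extends this to all $f\in L^2$. Complex conjugation gives the claim for the adjoints.
\end{proof}

These domains agree with those of Section~1. Indeed, (i) says that $P$ is essentially self-adjoint on $\Cinf_c$. For fixed $\ve>0$, $u\in\Cinf_c$ and $H=-\Div A_0\nabla$, expanding the square gives
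\[
\|(H-i\ve x^2)u\|^2\ge\|Hu\|^2+\ve^2\|x^2u\|^2-C\|\nabla u\|\,\|\langle x\rangle u\|.
\]
Here $\|\nabla u\|+\|\langle x\rangle u\|\le\mu(\|Hu\|+\|x^2u\|)+C_\mu\|u\|$ for every $\mu>0$. In view of \eqref{growth}, the graph norm of $P_\ve$ on $\Cinf_c$ is equivalent to $\|u\|_{H^2}+\|x^2u\|$. Hence $D(P_\ve)=D(-\Delta)\cap D(x^2)$, and the resolvent is compact.

The next result shows that the cutoff resolvent does not see the distortion. Fix $b>0$ such that $\IM W_\ve\le b$ for $0\le\ve\le1$.

\begin{prop}\label{cutoff}
For $0\le\ve\le1$ and $\IM z>b$,
\begin{equation}\label{same}
\chi_1(z-P_\ve)^{-1}\chi_2=\chi_1(z-Q_\ve)^{-1}\chi_2 .
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{basic}(iii) we may assume $\ve>0$. By analyticity in $z$ we may assume $z=it$, with $t$ large depending on $\ve$. Then \eqref{small} and \eqref{growth} give, for $\theta\in\Theta$ and $\xi\in\CC^{dN}$,
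\begin{align*}
\RE\bigl(e^{i\pi/4}\,\bar\xi\cdot A_\theta\xi\bigr)&\ge(2^{-1/2}-2^{-1})a|\xi|^2,\\
\RE\bigl(e^{i\pi/4}(W_{\ve,\theta}-z)\bigr)&\ge2^{-1/2}(\ve x^2+t)-C\langle x\rangle\ge\ve\langle x\rangle^2/2 .
\end{align*}
So the form of $e^{i\pi/4}(P_{\ve,\theta}-z)$ on $X=\{u\in H^1\mid\langle x\rangle u\in L^2\}$ is bounded, coercive and analytic in $\theta\in\Theta$. By the Lax--Milgram lemma, for $f\in L^2$ the equation $(z-P_{\ve,\theta})u_\theta=\chi_2f$ has a unique solution $u_\theta\in X$, which is analytic in $\theta$.

For real $\theta$, the diffeomorphism $x\mapsto x_\theta$ is the identity on $\{|x|<\tau/3\}$, so $U_\theta\chi_2f=\chi_2f$. Also $U_\theta X=X$. Uniqueness gives $u_\theta=U_\theta u_0$, and thus $\chi_1u_\theta=\chi_1u_0$. The last identity extends to all of $\Theta$, and at $\theta=-i\delta$ it is \eqref{same}.
\end{proof}

It remains to see that the cutoffs do not affect multiplicities. The argument is the standard one, as in \cite[Section~2]{K1}. We use Calder\'on's uniqueness theorem \cite{C} in the following form.

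\begin{quote}
Let $L$ be a second order elliptic operator on $\RR^n$ with smooth complex principal symbol $p$ and locally bounded lower order coefficients. Suppose that $t\mapsto p(x,\xi+t\nu)$ has no non-real double zero for any $x,\xi\in\RR^n$ and $\nu\in\RR^n\setminus\{0\}$. If $u\in H^2_{\rm loc}$ solves $Lu=0$ and vanishes on a nonempty open set, then $u=0$.
\end{quote}

\noindent
This is a special case of \cite[Theorem~8.9.1]{Ho}, since the hypothesis makes every hypersurface strongly pseudoconvex.

\begin{lemma}\label{rank}
If $\Pi$ is a Riesz projection of finite rank of an admissible operator $Q$, then $\rank\chi_1\Pi\chi_2=\rank\Pi$.
\end{lemma}

\begin{proof}
The quoted theorem applies to $Q-z$. Indeed, at a non-real double zero the vector $w=\xi+t\nu\ne0$ would satisfy $w\cdot Aw=\nu\cdot Aw=0$. Since $\bar w=w-2i(\IM t)\nu$, this gives $\bar w\cdot Aw=0$, contrary to $\RE A\ge c$.

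Consider the elements of $\Ran\Pi$ that vanish on the open set $\{\chi_1\ne0\}$. They form a finite dimensional $Q$-invariant space. It contains no eigenfunction by unique continuation, so it is zero. Thus $\chi_1$ is injective on $\Ran\Pi$, and so is $\chi_2$. Proposition~\ref{basic}(i) gives $\Pi^*u=\overline{\Pi\bar u}$, whence $\rank\Pi\chi_2=\rank\bar\chi_2\Pi^*=\rank\chi_2\Pi=\rank\Pi$. Multiplication by $\chi_1$ on the left preserves this rank.
\end{proof}

\section{Complex absorbing potential method}
We build the auxiliary absorbing potential out of the distortion itself:
\[
K(x)=\delta\prod_j\bigl(1-v^1(x_j)\bigr).
\]
Both $K$ and $\nabla K$ are bounded. The following proposition, proved in Section~4, is the main estimate.

\begin{prop}\label{main}
There exist $\ve_1\in(0,1]$ and $C>0$ such that, for $0\le\ve\le\ve_1$ and $u\in D(Q_\ve)$,
\begin{gather}
\IM W_\ve-K\le-\delta_1\quad\text{on }\RR^{dN},\label{sign}\\
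\|\nabla(Ku)\|+\|\langle x\rangle^{1/2}Ku\|\le C\bigl(\|Q_\ve u\|+\|u\|\bigr).\label{compact}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Since $\delta_1<\delta_0$ is arbitrary, it suffices to work in $\Omega=\{\IM z>-\delta_1\}$. Let $0\le\ve\le\ve_1$. By \eqref{sign}, $Q_\ve-iK$ is admissible with bound $-\delta_1$. By Proposition~\ref{basic}, the operators
\[
G_\ve(z)=(z-Q_\ve+iK)^{-1},\qquad T_\ve(z)=iKG_\ve(z)
\]
are analytic in $z\in\Omega$, with $\|G_\ve(z)\|\le(\IM z+\delta_1)^{-1}$. Moreover $G_\ve(z)$ and $G_\ve(z)^*$ are strongly continuous in $(\ve,z)$.

\smallskip
\emph{Step 1: $T_\ve(z)$ and $G_\ve(z)T_\ve(z)$ are compact and norm continuous in $(\ve,z)$.}
Restrict $z$ to a compact subset of $\Omega$. Then $G_\ve$ and $Q_\ve G_\ve=(z+iK)G_\ve-1$ are uniformly bounded. By \eqref{compact} and Rellich's theorem, all the $T_\ve(z)$ map the unit ball into one compact subset of $L^2$. Let $E_l$ be orthogonal projections of finite rank tending strongly to $1$. Then $E_lT_\ve\to T_\ve$ in norm, uniformly in $(\ve,z)$. A strongly continuous family is norm continuous on a finite dimensional space, so $(E_lT_\ve)^*=-iG_\ve^*KE_l$ and $G_\ve E_l$ are norm continuous. The same therefore holds for the uniform limits $T_\ve=\lim_lE_lT_\ve$ and $G_\ve T_\ve=\lim_lG_\ve E_lT_\ve$.

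\smallskip
\emph{Step 2: the eigenvalues of $Q_\ve$ converge to those of $Q_0$.}
We have
\[
z-Q_\ve=(1-T_\ve(z))(z-Q_\ve+iK),
\]
so $z\in\Omega$ lies in the resolvent set of $Q_\ve$ exactly when $1-T_\ve(z)$ is invertible. In that case
\[
(z-Q_\ve)^{-1}=G_\ve(z)+G_\ve(z)T_\ve(z)(1-T_\ve(z))^{-1}.
\]
Since $\|T_\ve(z)\|<1$ for large $\IM z$, the analytic Fredholm theorem shows that this resolvent is meromorphic in $\Omega$. Let $B\subset\Omega$ be a closed disc whose boundary avoids $\sigma(Q_\ve)$. As $G_\ve$ is analytic on $B$, the Riesz projection of $Q_\ve$ for $B$ is
\begin{equation}\label{riesz}
\Pi_\ve=\frac1{2\pi i}\oint_{\partial B}G_\ve(\zeta)T_\ve(\zeta)(1-T_\ve(\zeta))^{-1}\,d\zeta .
\end{equation}
This projection is compact, so its rank is finite.

Given $z\in\Omega$, choose $\gamma_0$ so that the disc $|\zeta-z|\le\gamma_0$ lies in $\Omega$ and meets $\sigma(Q_0)$ at most in $z$. Let $B=\{|\zeta-z|\le\gamma\}$ with $0<\gamma<\gamma_0$. By Step~1, $1-T_\ve$ is invertible on $\partial B$ for small $\ve$, and the integrand in \eqref{riesz} converges in norm, uniformly on $\partial B$, as $\ve\to0$. Hence $\|\Pi_\ve-\Pi_0\|<1$ for small $\ve$, which forces $\rank\Pi_\ve=\rank\Pi_0$.

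\smallskip
\emph{Step 3: removal of the distortion.}
For $\ve=0$, the right hand side of \eqref{same} continues $\chi_1(z-P)^{-1}\chi_2$ meromorphically to $\Omega$. By Lemma~\ref{rank},
\[
m_z=\rank\chi_1\Pi_0\chi_2=\rank\Pi_0 .
\]
For $\ve>0$, both sides of \eqref{same} are meromorphic in $\Omega$, so they have the same residues there. Applying Lemma~\ref{rank} to both $P_\ve$ and $Q_\ve$, we see that these operators have the same eigenvalues in $\Omega$, with the same algebraic multiplicities. For small $\ve>0$, the total multiplicity of the eigenvalues of $P_\ve$ in $B$ is therefore $\rank\Pi_\ve=\rank\Pi_0=m_z$. This count does not involve $\chi_1,\chi_2$, so $m_z$ is independent of them.
\end{proof}

\begin{remark}
If $K$ had compact support, \eqref{sign} would fail at $\ve=0$, because the undistorted region is unbounded. This is why \cite{K3} has to patch an estimate for the real part with estimates for the imaginary part, and to make the resulting commutators small. Here the imaginary part alone gives invertibility. The real part is needed only for compactness, so the size of the constant in \eqref{compact} is irrelevant.
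\end{remark}

\section{Proof of the main estimate}
The two assertions come from the imaginary and the real part of \eqref{W}, respectively.

\begin{proof}[Proof of Proposition~\ref{main}]
For $t_j\in[0,1]$ one has $\prod_j(1-t_j)\ge1-\sum_jt_j$. Hence $K+\delta\sum_jv^1(x_j)\ge\delta$, and \eqref{imW} yields
\[
\IM W_\ve-K\le-\delta+\frac{\delta-\delta_1}2+\ve N\delta_0^2 .
\]
This proves \eqref{sign} when $\ve_1N\delta_0^2\le(\delta-\delta_1)/2$.

Now let $K(x)\ne0$. By (b), $x_j^1+2\tau>\eta|x_j'|$ for every $j$, and so $|x_j|\le(1+\eta^{-1})(x_j^1+2\tau)+2\tau$. Since the charges are positive, $\sum_jq_jx_j^1\ge c|x|-C$. The other terms of $\RE W_\ve$ are
\[
V(x)=o(|x|),\qquad -2\ve\delta\sum_jx_j\cdot v(x_j)=\mathcal O(\ve|x|),\qquad \RE e_{-i\delta}=\mathcal O(1).
\]
After decreasing $\ve_1$, we obtain, with new constants independent of $\ve\in[0,\ve_1]$,
\[
\RE W_\ve\ge c\langle x\rangle-C\qquad\text{wherever }K\ne0 .
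\]
Apply \eqref{energy} to $Q_\ve$ with $\phi=K\phi_R$, where $\phi_R$ is the cutoff from the proof of Proposition~\ref{basic}. The matrix $A_{-i\delta}$ does not depend on $\ve$, and $\phi$, $\nabla\phi$ are bounded uniformly in $R\ge1$. Thus
\[
\int\phi_R^2K^2\bigl(|\nabla u|^2+\langle x\rangle|u|^2\bigr)\le C\bigl(\|Q_\ve u\|^2+\|u\|^2\bigr).
\]
Letting $R\to\infty$ by Fatou's lemma and using $\nabla(Ku)=K\nabla u+u\nabla K$, we arrive at \eqref{compact}.
\end{proof}

\end{document}
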